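\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tG}{\tilde{\Gamma}}

\begin{document}

\title{Error bounds from specification parameters for functional renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spread of a truncated functional flow under variation of its specification parameters has been proposed as an error estimate. We turn this estimate into two-sided bounds for lattice $O(N)$ models in any dimension, at any coupling and temperature. In the truncation with a flowing potential and flowing wave function renormalizations, the smallest specification of the anomalous dimension bounds the exact effective action from below. An explicit majorant of all specifications bounds it from above. This holds for regular solutions with optimized cutoffs, with or without frequency dependence. A linear flow for a function of two fields gives an upper bound for any given specification. For the frequency dependent cutoff we prove that the resulting enclosure always exists. At two-loop order in $1+1$ dimensions its width is $2.7$ times the true error, and it triples if frequencies are left unregulated. Fermionic systems are not covered.
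\end{abstract}

\maketitle

\section{Introduction}

Strongly interacting field theories rarely offer a small parameter, and a prediction for them is useful only as far as its error is known. The functional renormalization group (FRG) is applied to such theories throughout statistical, atomic and particle physics \cite{Wetterich,Review}. Its flow equation is exact, but applications replace it by a truncated system. The error of this step is usually judged from the sensitivity of the answer to choices that ought to be irrelevant.

Schnoerr, Boettcher, Pawlowski and Wetterich \cite{SBPW} proposed to use the definition of the retained couplings for this purpose. They defined wave function renormalizations by finite differences and varied the widths of these differences, which they called specification parameters. For the unitary Fermi gas they found variations of $10$ to $20\%$ and attributed them to a cutoff that does not act on frequencies. Nothing in this procedure guarantees that the exact value lies within the spread.

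Later work has made such estimates much more refined. Frequency dependent cutoffs have been applied to the Fermi gas \cite{BPW}. Successive orders of the derivative expansion give accurate error bars for critical $O(N)$ models \cite{Balog,DePolsi}, although the expansion has since been found to diverge at high orders \cite{Morris26}. Other approaches use the modular structure of the flow \cite{Ihssen} or the violation of an exact identity \cite{Bonanno}. These methods also yield estimates rather than inequalities. Certified bounds are available outside the FRG, for instance from semidefinite programming \cite{Lawrence,Fawzi}.

In this work we prove that suitable specifications enclose the exact result for $O(N)$ models. The main step is an upper bound. The error made by evaluating the loop on constant fields is at most a gradient term, and a sufficiently large anomalous dimension absorbs it. We also show that this gradient term can be integrated along the flow by a closed linear equation. We know of no earlier two-sided bounds of this kind for a truncation of the effective average action.

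Several ingredients have a history. Lower bounds on free energies from approximate renormalization go back to Kadanoff \cite{Kadanoff}. The local potential approximation (LPA) with the optimized cutoff \cite{Litim} is equivalent to a hierarchical flow \cite{Felder,Morris05}, and in that form our lower bound is closely related to the Gaussian H\"older inequality of Ref.~\cite{CDP}. Stochastic control of the drift is well established for the Polchinski equation \cite{BG,BBD}, and martingales with variable diffusion matrix have been used to bound entropies \cite{EMZ}. A control interpretation of the flow of the effective average action was suggested in Ref.~\cite{KSF}. We use such an interpretation with a control that depends on one site at a time.

Section~\ref{sec:bounds} gives two comparison rules for flows, and Sec.~\ref{sec:model} defines the model and the truncation. The specifications and their majorant are the subject of Sec.~\ref{sec:proj}. The bounds are stated and tested in Sec.~\ref{sec:results}, and we conclude in Sec.~\ref{sec:concl}. Apps.~\ref{app:trace} to \ref{app:init} contain the proofs, and App.~\ref{app:two} the two-loop integrals.

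\section{Error bounds for functional renormalization}\label{sec:bounds}

We use the cutoff mass $s\in[0,\Lambda]$ as flow parameter. In the usual notation $s=Z_kk^2$. Let the cutoff obey $R_0=0$ and $\dot R=\partial_sR_s\geq0$. For a real action $S$ we define
\begin{align}
 W_s[J]&=\ln\int d\varphi\; e^{-S[\varphi]-\frac12\varphi R_s\varphi+J\varphi},\\
 \Gamma_s[\phi]&=\sup_J\,(J\phi-W_s[J])-\tfrac12\phi R_s\phi .
\end{align}
The effective action $\Gamma_0$ does not depend on the cutoff. The exact flow equation \cite{Wetterich} can be written as a maximum over real matrices $X$,
\begin{align}
 \partial_s\Gamma_s&=\tfrac12\Tr\dot R\,(\Gamma_s^{(2)}+R)^{-1}=\max_X H(X,\Gamma^{(2)}_s),\label{flow}\\
 H(X,A)&=\Tr\dot R^{1/2}X-\tfrac12\Tr X^T(A+R)X .
\end{align}
The second equality follows by completing the square, since $\Gamma_s^{(2)}+R>0$. In particular, $\Gamma_s$ increases with $s$.

A truncated solution $\tG_s$ violates Eq.~\eqref{flow}. Two rules convert this violation into a bound. Their proofs and regularity conditions are given in App.~\ref{app:comp}.

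\emph{Rule A.} Suppose that $\tG_\Lambda\leq\Gamma_\Lambda$, that $\tG_s^{(2)}+R\geq\delta>0$, and that for all $s$ and $\phi$
\begin{equation}\label{ruleA}
 \partial_s\tG_s\geq\tfrac12\Tr\dot R\,(\tG_s^{(2)}+R)^{-1}.
\end{equation}
Then $\tG_0\leq\Gamma_0$.

\emph{Rule B.} Choose a bounded, locally Lipschitz matrix function $X_s[\phi]$ and define the defect
\begin{equation}
 \Delta_s[\phi]=\partial_s\tG_s-H(X_s,\tG_s^{(2)}).
\end{equation}
Let $\Phi_s$ solve $d\Phi=X_s[\Phi]\,dB$ with $\Phi_{s_0}=\phi$, where $B$ is a standard Brownian motion. Then
\begin{align}
 \Gamma_0[\phi]\leq\tG_{s_0}[\phi]&+\E\,(\Gamma_\Lambda-\tG_\Lambda)[\Phi_\Lambda]\nonumber\\
 &+\E\int_{s_0}^\Lambda ds\,\Delta_s[\Phi_s].\label{ruleB}
\end{align}

Both rules require control of the loop for arbitrary inhomogeneous fields. A truncation, in contrast, is fixed by projections on nearly constant fields. The task is therefore to bound the former by the latter.

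\section{Microscopic model and truncation}\label{sec:model}

We consider fields $\varphi_x\in\mathbb R^N$ on a periodic hypercubic lattice with $n$ sites and directions $\mu=0,\dots,D-1$. Every side has length at least two. For a quantum system $\mu=0$ is imaginary time, whose extent sets the temperature. The action is
\begin{equation}\label{action}
 S=\sum_x\Big[\frac12\sum_\mu z_\mu|\nabla_\mu\varphi_x|^2+V(\varphi_x)\Big],
\end{equation}
with $\nabla_\mu\varphi_x=\varphi_{x+\mu}-\varphi_x$ and $z_\mu>0$.

The potential is smooth, $O(N)$ invariant and polynomially bounded. We assume $V=V_1+V_2$, where $V_1''\geq\nu>0$ and $V_2$ is smooth with compact support. Here and below a double prime denotes the $N\times N$ Hessian. The class contains every quartic potential with positive coupling, including arbitrarily deep double wells. We write $\int_p=n^{-1}\sum_p$, use $\tr$ for the trace over the $N$ components, and set $\|A\|^2=\tr A^\dagger A$. The exact effective potential is $U(\phi)=\Gamma_0[\phi]/n$ at constant $\phi$.

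The truncation retains a full potential and one wave function renormalization for each direction,
\begin{equation}\label{ansatz}
 \tG_s=\sum_x\Big[\frac12\sum_\mu Z_{\mu}|\nabla_\mu\phi_x|^2+U_s(\phi_x)\Big].
\end{equation}
We put $\gamma_\mu=-\partial_s\ln Z_\mu$ and start from $Z_\mu=z_\mu$ at $s=\Lambda$. The LPA is the case $\gamma_\mu=0$. The temporal and spatial coefficients play the roles of $Z_k$ and $A_k$ in Ref.~\cite{SBPW}.

We treat two optimized cutoffs \cite{Litim} together. Cutoff I regulates all directions. Cutoff II regulates only the spatial ones, like the cutoff of Ref.~\cite{SBPW}. Let $\cA$ be the set of regulated directions and $\epsilon(p)=2-2\cos p$. We split the kinetic term into
\begin{equation}
 P^\parallel=\sum_{\mu\in\cA}Z_\mu\epsilon(p_\mu),\qquad
 P^\perp=\sum_{\mu\notin\cA}Z_\mu\epsilon(p_\mu).
\end{equation}
With $(t)_+=\max(t,0)$, the cutoff and the regulated kinetic term are
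\begin{equation}
 R=(s-P^\parallel)_+,\qquad K=\max(s,P^\parallel)+P^\perp .
\end{equation}
Let $\theta_p=1$ for $P^\parallel(p)<s$ and $\theta_p=0$ otherwise. For $\gamma_\mu\geq0$ we have
\begin{equation}\label{Rdot}
 \theta_p\leq\dot R(p)\leq r\,\theta_p,\qquad r=1+s\max_{\mu\in\cA}\gamma_\mu .
\end{equation}

On the support of $\dot R$ the propagator in a constant background is
\begin{equation}
 b_p(\phi)=\big(s+P^\perp(p)+U_s''(\phi)\big)^{-1}.
\end{equation}
It is independent of $p$ for cutoff I and depends only on $p_0$ for cutoff II. The potential obeys the standard equation
\begin{equation}\label{Uflow}
 \partial_sU_s(\phi)=\frac12\int_p\dot R(p)\,\tr b_p(\phi).
\end{equation}

We call a solution \emph{admissible} on $[s_0,\Lambda]$ if the following conditions hold there. The $\gamma_\mu$ are nonnegative, bounded and piecewise continuous. The potential is continuous, and it is polynomially bounded uniformly in $s$. Piecewise in $s$, it has one continuous $s$-derivative and three continuous field derivatives. Finally, $s+U_s''\geq\delta$ for some $\delta>0$. These are properties of the truncated solution alone.

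App.~\ref{app:init} provides initial potentials $U^\pm_\Lambda$ for which the functionals \eqref{ansatz} satisfy
\begin{equation}\label{init}
 \Gamma^-_\Lambda\leq\Gamma_\Lambda\leq\Gamma^+_\Lambda .
\end{equation}
For cutoff I the two coincide and are exact, as in the lattice FRG of Ref.~\cite{MD}. For cutoff II their difference vanishes as $\Lambda\to\infty$.

\section{Finite difference projection and its majorant}\label{sec:proj}

It remains to specify $\gamma_\mu$. As in Ref.~\cite{SBPW}, we take a finite difference of the flow of the two-point function. It involves an external momentum $q\neq0$ along $\mu$, a constant background $\phi$, and a unit vector $e$ in field space. Two field derivatives of Eq.~\eqref{flow} give
\begin{equation}\label{fd}
 \gamma_\mu Z_\mu\epsilon(q_\mu)=\int_p\dot R\,\tr\big[G_pu_e(G_p-G_{p+q})u_eG_p\big],
\end{equation}
where $G_p=(K(p)+U_s'')^{-1}$ and $u_e=\partial_eU_s''$. All of $q$, $\phi$ and $e$ are specification parameters. Only the first was varied in Ref.~\cite{SBPW}.

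We now introduce the weights $\omega_\mu(p)=\cos p_\mu$ for $\mu\in\cA$ and $\omega_\mu(p)=(\cos p_\mu)_+$ otherwise. They define
\begin{align}
 F_\mu(\phi,\phi')&=\int_p\theta_p\,\omega_\mu\,\|b_p(\phi)-b_p(\phi')\|^2,\label{F}\\
 a_\mu&=\sup_{\phi,\,|e|=1}\int_p\theta_p\,\omega_\mu\,\|\partial_eb_p(\phi)\|^2 .\label{a}
\end{align}
We show in App.~\ref{app:trace} that every projection \eqref{fd} lies in the range
\begin{equation}\label{range}
 0\leq\gamma_\mu(q,\phi,e)\leq r\,a_\mu .
\end{equation}
The lower end is attained at $\phi=0$, where $u_e$ vanishes by symmetry. We call the upper end, $\gamma_\mu=ra_\mu$, the \emph{majorant}. Solving for $r$ gives
\begin{equation}\label{major}
 \gamma_\mu=\frac{a_\mu}{1-sa},\qquad a=\max_{\mu\in\cA}a_\mu,
\end{equation}
provided that $sa<1$.

The majorant has a familiar form. Take cutoff I on a large isotropic lattice at scales with $\cos p_\mu\simeq1$, and let $\cN(s)=\int_p\theta_p$. The anomalous dimension is $\eta=-k\partial_k\ln Z=2s\gamma/r$, so that
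\begin{equation}
 \eta=2\,s\,\cN\,\sup_{\phi,e}\|\partial_eb\|^2 .
\end{equation}
The usual derivative projection, $q\to0$ in Eq.~\eqref{fd}, gives $\eta=s\cN\|\partial_eb\|^2$. The majorant is thus twice the standard anomalous dimension, evaluated where the latter is largest. The condition $sa<1$ means $\eta<2$.

The same quantities control the loop far from constant fields. For an arbitrary configuration let
\begin{align}
 T&=\Tr\dot R\,(\tG_s^{(2)}+R)^{-1},\\
 T_{\rm loc}&=\sum_x\int_p\dot R\,\tr b_p(\phi_x).
\end{align}
The central estimate of this work is the trace inequality
\begin{align}
 0\leq T_{\rm loc}-T&\leq r\sum_{x,\mu}Z_\mu F_\mu(\phi_x,\phi_{x+\mu})\nonumber\\
 &\leq r\sum_{x,\mu}Z_\mu a_\mu|\nabla_\mu\phi_x|^2 .\label{trace}
\end{align}
It is proved in App.~\ref{app:trace} without any assumption on the size or smoothness of $\phi_x$. The last expression has the form of the gradient term in Eq.~\eqref{ansatz}, which is why a flowing $Z_\mu$ can absorb it.

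\section{Results}\label{sec:results}

The two ends of the range \eqref{range} enclose the exact effective action.

\medskip
\noindent\textbf{Result 1.} \emph{Use either cutoff. Let $\Gamma^-_s$ be an admissible solution on $[0,\Lambda]$ with $\gamma_\mu=0$ and initial potential $U^-_\Lambda$. Let $\Gamma_s^+$ be an admissible solution on $[s_0,\Lambda]$ with $\gamma_\mu\geq ra_\mu$ and initial potential $U_\Lambda^+$. Then $\Gamma_0^-[\phi]\leq\Gamma_0[\phi]\leq\Gamma^+_{s_0}[\phi]$ for every configuration. In particular,}
\begin{equation}\label{res1}
 U^-_0(\phi)\leq U(\phi)\leq U^+_{s_0}(\phi).
\end{equation}

The upper flow may be stopped at any scale $s_0\geq0$. We do not claim that the majorant always keeps $\eta<2$ down to $s=0$. If it does not, every earlier stopping scale still gives a valid bound.

The supremum in Eq.~\eqref{a} includes fields that may hardly fluctuate into existence, so this upper bound can be wide. The supremum is avoided by keeping the function $F_\mu$. We introduce one function $Y_{\mu,s}(\phi,\phi')$ for each bond direction, with the linear flow
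\begin{equation}\label{Yflow}
 (\partial_s+\mathcal L_\mu)Y_\mu=-\tfrac12Z_\mu\big[rF_\mu-\gamma_\mu|\phi-\phi'|^2\big].
\end{equation}
With $b=b_p(\phi)$, $b'=b_p(\phi')$ and a sum over the components $i,j$, the operator is
\begin{align}
 \mathcal L_\mu=\frac12\int_p\dot R\,\big[&(b^2)_{ij}\partial_i\partial_j+(b'^2)_{ij}\partial'_i\partial'_j\nonumber\\
 &+2\cos p_\mu\,(bb')_{ij}\partial_i\partial'_j\big].\label{L}
\end{align}
The initial value is $Y_{\mu,\Lambda}=[U^+_\Lambda(\phi)-U_\Lambda(\phi)]/D$, which is zero for cutoff I. By the solution we mean the Feynman--Kac representation \eqref{FK}. It always exists and agrees with any classical solution of polynomial growth.

\medskip
\noindent\textbf{Result 2.} \emph{Use either cutoff and any specification. Every admissible solution on $[s_0,\Lambda]$ with initial potential $U_\Lambda=U_\Lambda^\pm$ satisfies}
\begin{equation}\label{res2}
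 U(\phi)\leq U_{s_0}(\phi)+\sum_\mu Y_{\mu,s_0}(\phi,\phi).
\end{equation}

Equation~\eqref{Yflow} is closed and involves no further truncation. By symmetry $Y_\mu$ depends on at most three invariants, whatever the values of $N$ and $n$. For the LPA with cutoff I the regularity assumption can be removed.

\medskip
\noindent\textbf{Result 3.} \emph{For cutoff I and $\gamma_\mu=0$, an admissible solution on $[0,\Lambda]$ exists for every model \eqref{action}. Hence, without further assumptions,}
\begin{equation}\label{res3}
 0\leq U(\phi)-U_0^-(\phi)\leq\sum_\mu Y_{\mu,0}(\phi,\phi).
\end{equation}

No assumption on the phase enters. The inequalities hold per site on every finite lattice, so they persist in any thermodynamic or continuum limit in which their terms converge. They also tolerate numerical error. If Eq.~\eqref{Uflow} is violated by at most $\varepsilon(s)$, uniformly in $\phi$, each bound weakens by at most $\int\varepsilon\,ds$.

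Any enclosure $U^-\leq U\leq U^+$ bounds the free energy in a source $j$, which is $\min_\phi[U(\phi)-j\phi]$. Since $U$ is convex, it also bounds the equation of state. Along a ray in field space and for any $h>0$,
\begin{align}
 \frac{U^-(\phi)-U^+(\phi-h)}{h}&\leq U'(\phi)\nonumber\\
 &\leq\frac{U^+(\phi+h)-U^-(\phi)}{h}.
\end{align}

To see how tight the enclosure is, we evaluate it in the loop expansion, where the exact answer is known. This calculation is an illustration and plays no part in the proofs. We take $N=1$ in $1+1$ continuum dimensions at zero temperature, with $m^2=V''(\phi)>0$ and $g=V'''(\phi)$. Through two loops the LPA reproduces every term of $U$ except the sunset contribution
\begin{equation}\label{sunset}
 U\supset-\frac{g^2}{192\pi^2m^2}\,I .
\end{equation}
The exact coefficient is $I=2.3439\ldots$ Results 1 and 2 with $\gamma_\mu=0$ give $I_{\rm LPA}-I_Y\leq I\leq I_{\rm LPA}$. The integrals are elementary and are listed in Table~\ref{tab}.

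\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Cutoff I & Cutoff II\\ \hline
$I_{\rm LPA}$ & $5/2$ & $6\ln2-3/2$\\
Width $I_Y$ & $5/12$ & $8/3-2\ln2$\\
Enclosure of $I$ & $[2.083,\,2.500]$ & $[1.378,\,2.659]$\\
True error $I_{\rm LPA}-I$ & $0.156$ & $0.315$\\
Width over true error & $2.7$ & $4.1$
\end{tabular}
\end{ruledtabular}
\caption{Two-loop coefficient of Eq.~\eqref{sunset}, whose exact value is $2.3439\ldots$ Cutoff I regulates frequencies and cutoff II does not.}\label{tab}
\end{table}

For both cutoffs the width is of the same order as the true error. Regulating frequencies halves the true error and reduces the width by a factor of three. In this example the expectation of Ref.~\cite{SBPW} about frequency dependent cutoffs is thus borne out.

The example also shows that varying the momentum alone is not enough. In the symmetric phase the projection is usually made at the minimum $\phi=0$. There Eq.~\eqref{fd} gives $\gamma_\mu=0$ for every $q$. The spread of the potential is then exactly zero, although its error is nonzero wherever $g\neq0$. The background field has to be counted among the specification parameters.

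\section{Conclusion}\label{sec:concl}

We have shown that the freedom in specifying a truncation can give guaranteed error bars. For $O(N)$ models the LPA lies below the exact effective action, and the flow with the majorant \eqref{major} lies above it. A linear flow for a bond function bounds the error of any other specification from above. These statements need neither a small coupling nor the convergence of the derivative expansion, and they use only solutions of truncated equations.

The scope has three limits. First, the bounds concern the effective action and the quantities that follow from it by convexity. They say nothing about critical exponents. Second, we have proved existence only for the flow of Result 3, so admissibility has to be checked for the other flows. We have not solved any of the flows numerically.

Third, the proofs use a positive weight and a local action. The dimer propagator of the BCS-BEC crossover is linear in $\mathrm{i}q_0$, and the fermion determinant is nonlocal. Our results therefore do not certify the error bars of Ref.~\cite{SBPW} for the unitary Fermi gas. An extension to that system would need a formulation with positive weight and a counterpart of Eq.~\eqref{trace} for the fermion loop.

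\appendix

\section{Trace inequality}\label{app:trace}

Let $u$ be the block diagonal matrix with blocks $U_s''(\phi_x)$. Then $M=\tG_s^{(2)}+R=K+u\geq\delta$.

\emph{The bound $T\leq T_{\rm loc}$.} From $K\geq s+P^\perp$ and $\dot R\geq0$ we get
\begin{equation}
 T\leq\Tr\dot R\,(s+P^\perp+u)^{-1}.
\end{equation}
For cutoff I the resolvent is diagonal in the sites, and the right side equals $T_{\rm loc}$. For cutoff II the resolvent is diagonal in space while $\dot R$ is diagonal in time. Only the diagonal element $\int_p\dot R$ then contributes. The Golden--Thompson inequality $\Tr e^{A+B}\leq\Tr e^Ae^B$ for Hermitian matrices \cite{GT} gives
\begin{align}
 \Tr(s+P^\perp+u)^{-1}&\leq\int_0^\infty dt\,\Tr e^{-tP^\perp}e^{-t(s+u)}\nonumber\\
 &=\sum_x\int_p\tr b_p(\phi_x).
\end{align}
Here $b_p$ depends only on $p_0$, and $\dot R$ only on the spatial momentum. Multiplying by $\int_p\dot R$ therefore yields $T_{\rm loc}$.

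\emph{The local control.} We choose
\begin{equation}\label{X}
 X_{xy}=\int_p\dot R(p)^{1/2}\,b_p(\phi_x)\,e^{\mathrm{i}p(x-y)} .
\end{equation}
This matrix is real, bounded and locally Lipschitz in $\phi$. Let $\mathcal B_p$ be block diagonal with blocks $b_p(\phi_x)$. For a normalized plane wave we have $X|p\rangle=\dot R(p)^{1/2}\mathcal B_p|p\rangle$, so that $\Tr\dot R^{1/2}X=T_{\rm loc}$. On the support of $\dot R$ we also have $\mathcal B_p(K(p)+u)\mathcal B_p=\mathcal B_p$. Hence $\Tr X^TMX=T_{\rm loc}+Q$, where
\begin{equation}\label{Q}
 Q=\sum_q\int_p\dot R(p)\,[K(p+q)-K(p)]\,\|\hat b_p(q)\|^2
\end{equation}
and $\hat b_p(q)=n^{-1/2}\sum_xe^{-\mathrm{i}qx}b_p(\phi_x)$. The variational formula in Eq.~\eqref{flow} now gives
\begin{equation}\label{HX}
 T\geq2H(X,\tG_s^{(2)})=T_{\rm loc}-Q .
\end{equation}

\emph{A momentum sum.} Write $P=P^\parallel$. We use $(t)_+=t+(-t)_+$ and $\theta_p\leq1$, and then shift the summation variable in the second term:
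\begin{align}
 &\int_p\theta_p\,\big(P(p+q)-s\big)_+\nonumber\\
 &\quad\leq\int_p\theta_p\big(P(p+q)-s\big)+\int_p\big(s-P(p+q)\big)_+\nonumber\\
 &\quad=\int_p\theta_p\,[P(p+q)-P(p)]\nonumber\\
 &\quad=\sum_{\mu\in\cA}Z_\mu\epsilon(q_\mu)\int_p\theta_p\cos p_\mu .\label{bath}
\end{align}
The last step uses
\begin{equation}\label{trig}
 \epsilon(p+q)-\epsilon(p)=\epsilon(q)\cos p+2\sin p\sin q
\end{equation}
and the evenness of $\theta_p$ in each component. Taking $q$ along $\mu$ shows that $\int_p\theta_p\cos p_\mu\geq0$ for $\mu\in\cA$.

Let $f(p)\geq0$ be constant for cutoff I, or an even function of $p_0$ alone for cutoff II. On the support of $\dot R$,
\begin{align}
 K(p+q)-K(p)={}&\big(P(p+q)-s\big)_+\nonumber\\
 &+P^\perp(p+q)-P^\perp(p).
\end{align}
The first term is nonnegative. We may replace $\dot R$ by $r\theta_p$ in it and apply Eq.~\eqref{bath} at fixed $p_0$. In the remaining terms we use Eq.~\eqref{trig}, drop the odd part, and use $\dot R\cos p_0\leq r\theta_p(\cos p_0)_+$. The result is
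\begin{align}
 &\int_p\dot R\,f\,[K(p+q)-K(p)]\nonumber\\
 &\qquad\leq r\sum_\mu Z_\mu\epsilon(q_\mu)\int_p\theta_p\,\omega_\mu f .\label{key}
\end{align}
Moreover, $\int_p\theta_p\omega_\mu f\geq0$ for every such $f$.

\emph{Proof of Eq.~\eqref{trace}.} We apply Eq.~\eqref{key} with $f=\|\hat b_p(q)\|^2$. Parseval's identity reads
\begin{equation}
 \sum_q\epsilon(q_\mu)\|\hat b_p(q)\|^2=\sum_x\|b_p(\phi_{x+\mu})-b_p(\phi_x)\|^2 .
\end{equation}
It follows that
\begin{equation}\label{Qbound}
 Q\leq r\sum_{x,\mu}Z_\mu F_\mu(\phi_x,\phi_{x+\mu}).
\end{equation}
Next, let $\phi_t$ run along the segment from $\phi$ to $\phi'$, with direction $e$. The Cauchy--Schwarz inequality gives
\begin{equation}
 \|b_p(\phi)-b_p(\phi')\|^2\leq|\phi-\phi'|^2\int_0^1dt\,\|\partial_eb_p(\phi_t)\|^2 .
\end{equation}
By the positivity noted after Eq.~\eqref{key}, we may integrate this against $\theta_p\omega_\mu$ and obtain
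\begin{equation}\label{Lip}
 F_\mu(\phi,\phi')\leq a_\mu|\phi-\phi'|^2 .
\end{equation}
Equations~\eqref{HX}, \eqref{Qbound} and \eqref{Lip} complete the proof.

\emph{Proof of Eq.~\eqref{range}.} Convexity of $1/t$ gives $G_p-G_{p+q}\leq[K(p+q)-K(p)]\,G_p^2$. On the support of $\dot R$ we have $G_pu_eG_p=-\partial_eb_p$. The upper bound is therefore Eq.~\eqref{key} with $f=\|\partial_eb_p\|^2$.

For $\mu\in\cA$ the lower bound follows from $K(p+q)\geq K(p)$ on that support. For the unregulated time direction we diagonalize $U_s''$. The frequency sum in Eq.~\eqref{fd} becomes a nonnegative combination of sums $\sum_\tau C(\tau)C'(\tau)(1-\cos q_0\tau)$. Here $C$ and $C'$ are the Fourier transforms of a squared and a simple massive lattice propagator, and both are positive.

\section{Comparison of flows}\label{app:comp}

We assume that $\tG_s$ has the regularity of an admissible solution. Since $s-P^\parallel(p)$ increases with $s$, each $\theta_p$ jumps at most once. It\^o's formula \cite{KS} can thus be applied on finitely many intervals in turn.

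The exact $W_s$ is smooth in $J$, strictly convex and superlinear. Hence $\Gamma_s$ is smooth on all of $\mathbb R^{nN}$. With $S_s=S+\frac12\varphi R_s\varphi$ we have
\begin{equation}\label{Gibbs}
 -W_s[0]\leq\Gamma_s[\phi]+\tfrac12\phi R_s\phi\leq\int d\varphi\,\pi\,(S_s+\ln\pi)
\end{equation}
for any probability density $\pi$ with mean $\phi$. The second inequality is Jensen's. A Gaussian $\pi$ shows that $\Gamma_s$ is polynomially bounded, uniformly in $s$.

\emph{Rule A.} The functional $\tG_s+\frac12\phi R_s\phi$ is uniformly convex with Hessian $M$. Its Legendre transform $\tilde W_s$ has gradient $\phi$ and Hessian $M^{-1}$, and $\partial_s\tilde W_s=-\partial_s\tG_s-\frac12\phi\dot R\phi$. Equation~\eqref{ruleA} therefore implies
\begin{align}
 &\big(\partial_s+\tfrac12\partial_J\dot R\,\partial_J\big)e^{\tilde W_s}\nonumber\\
 &\qquad=e^{\tilde W_s}\big(\tfrac12\Tr\dot RM^{-1}-\partial_s\tG_s\big)\leq0 .
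\end{align}
Let $\xi_s=\int_0^s\dot R^{1/2}dB$, which is Gaussian with covariance $R_s$. Then $\exp\tilde W_s[J+\xi_s]$ is a positive local supermartingale, and so a supermartingale by Fatou's lemma. The initial condition gives $\tilde W_\Lambda\geq W_\Lambda$. Thus
\begin{equation}
 e^{\tilde W_0[J]}\geq\E\,e^{W_\Lambda[J+\xi_\Lambda]}=e^{W_0[J]},
\end{equation}
where the equality uses $\E\,e^{\xi_\Lambda\varphi}=e^{\varphi R_\Lambda\varphi/2}$. Transforming back gives $\tG_0\leq\Gamma_0$.

\emph{Rule B.} Let $\Psi=\Gamma-\tG$. Equation~\eqref{flow} gives $\partial_s\Gamma\geq H(X,\Gamma^{(2)})$. Subtracting the definition of the defect, we find
\begin{equation}
 \partial_s\Psi+\tfrac12\Tr X^T\Psi^{(2)}X\geq-\Delta .
\end{equation}
The left side is the drift of $\Psi_s[\Phi_s]$. Since $X$ is bounded and locally Lipschitz, $\Phi$ exists, is unique, and $\sup_s|\Phi_s|$ has finite moments of all orders. Both $\Psi$ and $\Delta$ are polynomially bounded. We apply It\^o's formula up to the exit time from a large ball and remove the ball by dominated convergence. This gives
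\begin{equation}
 \Psi_{s_0}[\phi]\leq\E\,\Psi_\Lambda[\Phi_\Lambda]+\E\int_{s_0}^\Lambda ds\,\Delta_s[\Phi_s].
\end{equation}
Together with $\Gamma_0\leq\Gamma_{s_0}$, this is Eq.~\eqref{ruleB}.

\emph{Result 1.} For each truncated solution we take the exact flow with the cutoff built from that solution's $Z_\mu$. This does not affect $\Gamma_0$. By Eq.~\eqref{Uflow},
\begin{equation}
 \partial_s\tG_s=\tfrac12T_{\rm loc}-\tfrac12\sum_{x,\mu}\gamma_\mu Z_\mu|\nabla_\mu\phi_x|^2 .
\end{equation}
For $\gamma_\mu=0$, the bound $T\leq T_{\rm loc}$ is Eq.~\eqref{ruleA}, and Rule A gives the lower bound.

For the control \eqref{X}, Eqs.~\eqref{HX} and \eqref{Qbound} give
\begin{align}
 \Delta_s&\leq\sum_{x,\mu}y_{\mu,s}(\phi_x,\phi_{x+\mu}),\label{defect}\\
 y_{\mu,s}&=\tfrac12Z_\mu\big[rF_\mu-\gamma_\mu|\phi-\phi'|^2\big].
\end{align}
If $\gamma_\mu\geq ra_\mu$, then $y_\mu\leq0$ by Eq.~\eqref{Lip}. Rule B and Eq.~\eqref{init} give the upper bound.

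\emph{Result 2.} Row $x$ of the matrix \eqref{X} depends only on $\phi_x$. Each pair $(\Phi_x,\Phi_{x+\mu})$ therefore solves a closed stochastic equation. Its covariance rates are
\begin{equation}
 (XX^T)_{xy}=\int_p\dot R\,\cos[p(x-y)]\;b_p(\Phi_x)\,b_p(\Phi_y),
\end{equation}
so its generator is $\mathcal L_\mu$. For the pair started from $(\phi,\phi')$ at scale $s_0$ we define
\begin{align}
 Y_{\mu,s_0}(\phi,\phi')=\E\Big[&Y_{\mu,\Lambda}(\Phi_{x,\Lambda},\Phi_{x+\mu,\Lambda})\nonumber\\
 &+\int_{s_0}^\Lambda ds\;y_{\mu,s}(\Phi_{x,s},\Phi_{x+\mu,s})\Big].\label{FK}
\end{align}
This is finite and, by translation invariance, independent of $x$. It\^o's formula shows that any classical solution of Eq.~\eqref{Yflow} with polynomial growth equals it. We now insert Eq.~\eqref{defect} and $\Gamma_\Lambda\leq\Gamma_\Lambda^+$ into Eq.~\eqref{ruleB} at constant $\phi$. Dividing by $n$ gives Eq.~\eqref{res2}.

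Both rules use Eq.~\eqref{Uflow} only as an inequality. A residual $\varepsilon(s)$ is thus removed by adding $\pm\int_s^\Lambda\varepsilon\,ds'$ to $U_s$.

\section{Initial conditions and existence}\label{app:init}

For cutoff I we take $\Lambda>4\sum_\mu z_\mu$. Then $K=\Lambda$ and the sites decouple \cite{MD}. With
\begin{equation}
 w_\Lambda(j)=\ln\int d^N\varphi\;e^{-V(\varphi)-\Lambda\varphi^2/2+j\varphi}
\end{equation}
and a star for the Legendre transform, the exact initial potential is $U_\Lambda^\pm=w_\Lambda^*-\Lambda\phi^2/2$.

For cutoff II we choose $\kappa\geq0$ with $V''\geq-\kappa$ and take $\Lambda>\kappa$. We set
\begin{align}
 U^-_\Lambda&=V(\phi)+\frac N2\int_p\ln\frac{K(p)-\kappa}{2\pi},\\
 U^+_\Lambda&=\E\,V(\phi+\sigma\zeta)+\frac N2\int_p\ln\frac{K(p)}{2\pi}.
\end{align}
Here $\sigma^2=\int_pK^{-1}$ and $\zeta$ is a standard Gaussian vector. The upper inequality in Eq.~\eqref{init} is Eq.~\eqref{Gibbs} for a Gaussian of covariance $K^{-1}$. For the lower one we expand $S_\Lambda$ about $\phi$ and use $S_\Lambda^{(2)}\geq K-\kappa$. At $J=S_\Lambda^{(1)}[\phi]$ this bounds $e^{W_\Lambda[J]}$ from above by a Gaussian integral, which gives $\Gamma_\Lambda\geq\Gamma_\Lambda^-$.

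\emph{Result 3.} For cutoff I and $\gamma_\mu=0$, the function $\cN(s)=\int_p\theta_p\geq1/n$ has finitely many steps on $(0,\Lambda]$. We use the Legendre map of Ref.~\cite{Morris05}. For $U_s=w_s^*-s\phi^2/2$ we have $b=w_s''$, and Eq.~\eqref{Uflow} becomes
\begin{equation}
 \partial_sw=-\tfrac12\big(\cN\,\tr w''+|\nabla w|^2\big).
\end{equation}
On an interval $[s,s']$ of length $t$ with constant $\cN$, the solution is
\begin{equation}\label{step}
 w_s(j)=\cN\ln\E\exp\big[w_{s'}(j+\sqrt{\cN t}\,\zeta)/\cN\big].
\end{equation}
Let $\langle\cdot\rangle$ be the average over $v=j+\sqrt{\cN t}\,\zeta$ with the tilted weight in Eq.~\eqref{step}. Differentiating twice gives
\begin{equation}\label{hess}
 w_s''=\langle w_{s'}''\rangle+\cN^{-1}\,\mathrm{Cov}(\nabla w_{s'}).
\end{equation}
We show by induction over the intervals that $w_s''$ is positive and bounded. We use the Brascamp--Lieb inequality \cite{BL} in the following form: a density $e^{-h}$ with $h''\geq c>0$ satisfies $\mathrm{Var}f\leq c^{-1}\langle|\nabla f|^2\rangle$.

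First let $V_2=0$. Then $0<w''_\Lambda\leq1/(\Lambda+\nu)$. Suppose that $0<w_{s'}''\leq1/(s'+\nu)$. The integral \eqref{step} converges, and the tilted weight has
\begin{equation}
 c=\frac1\cN\Big(\frac1t-\frac1{s'+\nu}\Big)=\frac{s+\nu}{\cN t\,(s'+\nu)} .
\end{equation}
Equation~\eqref{hess} then gives
\begin{equation}
 0<w_s''\leq\frac1{s'+\nu}+\frac{t}{(s+\nu)(s'+\nu)}=\frac1{s+\nu}.
\end{equation}

Now let $|V_2|\leq C$. Then $w_\Lambda$ differs from the preceding solution by at most $C$, and Eq.~\eqref{step} preserves this bound. The tilted probability density exceeds the preceding one by a factor of at most $e^{2C/\cN}$. Variances grow by at most the same factor. Thus $0<w_{s'}''\leq A$ implies
\begin{equation}
 0<w_s''\leq A+e^{2C/\cN}A^2\,t\,\frac{s'+\nu}{s+\nu}.
\end{equation}
The same argument gives $w_\Lambda''\leq e^{2C}/(\Lambda+\nu)$, which starts the induction.

On each interval $e^{w/\cN}$ solves a heat equation with smooth data, so $w$ has the required regularity. Jensen's inequality gives $w_s\geq w_\Lambda$, and hence $w_s$ is superlinear. Its Legendre transform is therefore smooth on $\mathbb R^N$ and lies between $-w_s(0)$ and the polynomially bounded $w_\Lambda^*$. Finally, $s+U_s''=(w_s'')^{-1}\geq\delta>0$. The solution is admissible, and Eq.~\eqref{res3} follows from the lower bound of Result 1 and from Result 2.

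\section{Two-loop integrals}\label{app:two}

We set $m=1$ and $z_\mu=1$, and pass to the continuum, where $\omega_\mu\to1$ and $\Lambda\to\infty$. Let
\begin{equation}
 \ell_j(s)=\int_p\theta_p\,(1+s+P^\perp)^{-j}.
\end{equation}
At one loop, $U_s''$ contains the term $-g^2\int_s^\infty\ell_3$. Inserting it into Eq.~\eqref{Uflow} gives
\begin{equation}
 I_{\rm LPA}=96\pi^2\int_0^\infty ds\,\ell_3(s)\int_0^sds'\,\ell_2(s').
\end{equation}
The term proportional to $V''''$ gives the exact figure-eight diagram, because $\int_0^\infty\ell_2\,ds$ is the unregulated tadpole.

To leading order, $F_\mu=g^2\ell_4|\phi-\phi'|^2$. The sum $\sum_\mu\E|\nabla_\mu\Phi|^2$ grows at the rate
\begin{equation}
 h(s)=\int_p\theta_p\,p^2\,(1+s+P^\perp)^{-2}.
\end{equation}
Equation~\eqref{FK} then gives
\begin{equation}
 I_Y=96\pi^2\int_0^\infty ds'\,h(s')\int_{s'}^\infty ds\,\ell_4(s).
\end{equation}

For cutoff I we have $\ell_j=s/[4\pi(1+s)^j]$ and $h=s^2/[8\pi(1+s)^2]$. With $v=1/(1+s)$,
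\begin{align}
 I_{\rm LPA}&=6\int_0^1dv\,(1-v)(v-1-\ln v)=\frac52,\\
 I_Y&=3\int_0^1dv\,(1-v)^2\Big(\frac12-\frac v3\Big)=\frac5{12}.
\end{align}

For cutoff II we use $v^2=s/(1+s)$. The frequency integrals give
\begin{align}
 \ell_2\,ds&=\frac{v^2\,dv}{2\pi(1-v^2)}, & \ell_3\,ds&=\frac{3v^2\,dv}{8\pi},\\
 h\,ds&=\frac{v^2(1+v^2/3)\,dv}{2\pi(1-v^2)^2}, & \ell_4\,ds&=\frac{5v^2(1-v^2)\,dv}{16\pi}.\nonumber
\end{align}
It follows that
\begin{align}
 I_{\rm LPA}&=6\int_0^1dv\,\frac{v^2(1-v^3)}{1-v^2}=6\ln2-\frac32,\\
 I_Y&=\int_0^1dv\,\Big(v^2+\frac{v^4}3\Big)\Big(3v+\frac{2+v}{(1+v)^2}\Big)\nonumber\\
 &=\frac83-2\ln2 .
\end{align}

The exact sunset term is $-(g^2/12)\int d^2x\,G(x)^3$, with $G(x)=K_0(|x|)/2\pi$. The Bessel moment evaluated in Ref.~\cite{BBBG} gives
\begin{align}
 I&=4\int_0^\infty dt\;t\,K_0(t)^3\nonumber\\
 &=3\sum_{l\geq0}\Big[\frac1{(3l+1)^2}-\frac1{(3l+2)^2}\Big]=2.3439\ldots
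\end{align}

\end{document}
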